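\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cI}{\mathcal{I}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\spn}{span}

\title{Quadratic Order Barriers for Splitting Methods\\ and the Optimality of Extrapolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Splitting methods approximate the flow of a sum of $k$ operators by a product of the individual flows, or by a linear combination of such products. The number of factors needed for order $p$ is a basic open question, for which the available general lower bounds grow linearly in $p$. We answer it for linear combinations: the least number of stages is exactly $(k-1)\lfloor (p+1)^2/4\rfloor$, and Richardson extrapolation attains it. The lower bound allows complex coefficients, needs only $2\times2$ matrices, and applies in particular to every Trotter--Suzuki product formula. The proof writes order conditions as orthogonality relations for spaces generated by stage residuals and shows that these spaces must grow quadratically. The same argument gives a quadratic barrier for drift--kick methods, and shows that a diagonally implicit Runge--Kutta method of order $2m$ with nonzero diagonal needs $m(m+1)/2$ stages, which is again sharp.
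\end{abstract}

\section{Introduction}
Our subject is the cost of high order for splitting methods applied to
\begin{equation}\label{eq:ode}
  y'(t)=Hy(t),\qquad H=X_1+\dots+X_k,\qquad k\ge2,
\end{equation}
where each exponential $e^{tX_i}$ is affordable but $e^{tH}$ is not. Such decompositions are standard in molecular dynamics, in evolution equations, and in quantum simulation \cite{BCM}. Lower bounds for \eqref{eq:ode} also hold for splittings of nonlinear vector fields, of which it is a special case.

One step of size $h$ applies an operator of the form
\begin{subequations}\label{eq:method}
\begin{align}
  \Psi(h)&=\sum_{\rho=1}^{r}w_\rho\,\Phi_\rho(h),\\
  \Phi_\rho(h)&=\exp\!\big(a_{\rho,n_\rho}hX_{i_{\rho,n_\rho}}\big)\cdots\exp\!\big(a_{\rho,1}hX_{i_{\rho,1}}\big).
\end{align}
\end{subequations}
For $r=1$ this is a product formula, and for general $r$ a multi-product formula. It has \emph{order} $p$ if $\Psi(h)=e^{hH}+\Oh(h^{p+1})$ for all square matrices $X_1,\dots,X_k$ of a common size. A product $\Phi_\rho$ is \emph{consistent} if the coefficients of each $X_i$ in it sum to one. We call every state produced by an exponential a \emph{stage}, except for the output of a consistent product. The number of stages is thus
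\begin{equation}\label{eq:stages}
  s(\Psi)=n_1+\dots+n_r-\#\{\rho:\Phi_\rho\text{ is consistent}\}.
\end{equation}
When all products are consistent, $s(\Psi)$ counts the passages from one factor to the next. The problem is to find the least value of $s(\Psi)$ that permits order $p$.

\subsection{Stage counts and related work}
The recursions of Suzuki \cite{Suzuki} and Yoshida \cite{Yoshida} give single products of order $2m$ from $3^{m-1}$ Strang steps. Linear combinations can be much shorter. Extrapolation with the harmonic sequence, which goes back to Gragg \cite{Gragg}, reaches order $2m$ with $m(m+1)/2$ Strang steps in total \cite{BCR,Chin}, and Chin and Geiser \cite{ChinGeiser} treat odd orders. Low, Kliuchnikov, and Wiebe \cite{LKW} obtain small weights with $\Oh(m^2\log m)$ steps. Blanes, Casas, and Shaw \cite{BCS} search among linear combinations of more general compositions.

Much less is known about what is necessary. Order $p$ forces certain coefficients to form a quadrature rule of order $p$ (cf.~\cite{McLachlan}), which gives a bound linear in $p$. Low orders have been examined by computer algebra \cite{Koseleff}. The number of order conditions grows exponentially \cite{MSS} and is often used to choose the number of factors. It is not a lower bound, because an overdetermined system can have solutions, as extrapolation shows. We know of no published superlinear lower bound, even for a single product.

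The situation is similar for diagonally implicit Runge--Kutta (DIRK) methods. The general barrier is $p\le s+1$, due to N{\o}rsett and Wolfbrandt \cite{NW}, while methods of orders up to eight have been found by numerical search \cite{AK}.

\subsection{Novelty and relevance of this work}
We share the orthogonality viewpoint of the stiff order theory of Roberts, Shirokoff, Biswas, and Seibold \cite{RSBS}, which builds on Albrecht's approach \cite{Albrecht}. They expand the error about the exact solution and express each order condition as the orthogonality of the weights to a space grown recursively from the stage residuals. In that work, the formulation shows that large residuals can be harmless. We use relations of a similar form to prove that they have a price. In a splitting method, the residuals cannot all vanish at a stage unless the stage is synchronized. Multiplication by a suitable residual is therefore injective, and the dimensions forced at the different orders add up.

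Let $T(p)=\lfloor(p+1)^2/4\rfloor$ for $p\ge0$, and $T(p)=0$ for $p<0$. We prove that:
\begin{enumerate}
\item[(i)] the least number of stages of a formula \eqref{eq:method} of order $p$ is exactly $(k-1)T(p)$, for all $p\ge1$ and $k\ge2$;
\item[(ii)] the least number of stages of a DIRK method of order $2m$ with nonzero diagonal is exactly $m(m+1)/2$; and
\item[(iii)] for $y''=g(y)$, where fewer order conditions arise, the least number of force factors in a splitting of order $p$ still grows quadratically.
\end{enumerate}
The lower bounds are the new content; the matching methods are classical. Dimension counts for orthogonal invariant subspaces were used by Biswas, Ketcheson, Seibold, and Shirokoff \cite{BKSS} to obtain linear barriers on weak stage order. The device of adding ranks along a non-zero-divisor is borrowed from the solution of the Waring problem for monomials by Carlini, Catalisano, and Geramita \cite{CCG}.

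Section~\ref{sec:found} fixes the assumptions and proves the counting lemma. Section~\ref{sec:lte} derives the orthogonality relations, Section~\ref{sec:counts} turns them into stage counts, and Section~\ref{sec:concl} states what is left open. Two routine arguments are placed in the appendices.

\section{Mathematical foundations}\label{sec:found}
Here we collect notation, hypotheses, and the one linear algebra lemma on which all our bounds rest.

\subsection{Vector space background}
We write $\one$ for a vector of ones, $e_\ell$ for a unit vector, and $\times$ for the entrywise product. Powers of vectors are entrywise. Transposition never includes complex conjugation. We set $x_+=\max(x,0)$, and $[P]$ is $1$ if the statement $P$ holds and $0$ otherwise.

Two elementary facts are needed. First, for $\nu\ge1$,
\begin{equation}\label{eq:hilbert}
  \rank\Big(\frac1{a+a'+\nu}\Big)_{0\le a<n,\ 0\le a'<n'}=\min(n,n'),
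\end{equation}
since each leading square block is the Gram matrix of the monomials for the weight $t^{\nu-1}$ on $[0,1]$. Second, for integers $q\ge1$ and $\kappa\ge0$,
\begin{equation}\label{eq:tent}
  \sum_{j=0}^{q-1}\big(\min(j+1,q-j)-\kappa\big)_+=T(q-2\kappa).
\end{equation}
Indeed, lowering each of the $q$ numbers $\min(j+1,q-j)$ by one and discarding zeros gives the corresponding list for $q-2$, and $T(q)-T(q-2)=q$. The last identity also shows that $T(q)$ is the sum of the positive integers among $q,q-2,q-4,\dots$

\subsection{Problem assumptions}
The lower bound for splitting methods uses only a small family of problems.

\begin{assumption}\label{as}
The coefficients $w_\rho$ and $a_{\rho,j}$ in \eqref{eq:method} are complex numbers, $p\ge1$, and $\Psi(h)=e^{hH}+\Oh(h^{p+1})$ whenever
\begin{equation}\label{eq:test}
  X_i=\lambda_i\begin{bmatrix}0&\theta_i\\0&1\end{bmatrix},\qquad i=1,\dots,k,\qquad\lambda,\theta\in\R^k.
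\end{equation}
\end{assumption}

We comment on its scope.
\begin{itemize}
\item Every formula of order $p$ satisfies it. No condition on signs, sizes, symmetry, or the number of products is imposed.
\item It also follows from order $p$ on skew-Hermitian $2\times2$ matrices, that is, on a single qubit. Each Taylor coefficient of $\Psi(h)-e^{hH}$ is a polynomial in the entries of the $X_i$. The skew-Hermitian matrices are a real form of $\C^{2\times2}$, so a polynomial that vanishes on them vanishes identically.
\item The class \eqref{eq:method} does not include exponentials of commutators. A method that forms linear combinations in the middle of a step is covered only after it has been expanded into the form \eqref{eq:method}.
\end{itemize}

\subsection{Growth of residual spaces}
In the next lemma, $V_j$ will be the space generated by expressions of degree at most $j$, and $R$ will be a residual of degree $d$. The maps $\Theta_j$ will be the pairings with the weights that the order conditions prescribe.

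\begin{lemma}[Dimension growth]\label{lem:growth}
Let $V_0\subseteq\dots\subseteq V_{q-1}\subseteq\C^N$ be subspaces, with $V_j=\{0\}$ for $j<0$. Let $d\ge1$, and let $R$ be an $N\times N$ matrix with $\dim(V_{q-1}\cap\ker R)\le\kappa$. Suppose that for $0\le j<q$ there is a linear map $\Theta_j$ on $V_j$ such that
\begin{equation*}
  RV_{j-d}\subseteq V_j,\qquad\Theta_jRV_{j-d}=\{0\},\qquad\rank\Theta_j\ge\sigma_j .
\end{equation*}
Then $dN\ge\sum_{j=0}^{q-1}(\sigma_j-\kappa)_+$.
\end{lemma}

\begin{proof}
The kernel of $\Theta_j$ contains $RV_{j-d}$, whose dimension is at least $\dim V_{j-d}-\kappa$. By the rank--nullity theorem, $\dim V_j\ge\sigma_j+\dim V_{j-d}-\kappa$. Since also $V_{j-d}\subseteq V_j$,
\begin{equation*}
  \dim V_j-\dim V_{j-d}\ge(\sigma_j-\kappa)_+ .
\end{equation*}
Sum over $0\le j<q$. The left side telescopes to $\dim V_{q-1}+\dots+\dim V_{q-d}\le dN$.
\end{proof}

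\section{Local truncation error analysis}\label{sec:lte}
We now extract from Assumption~\ref{as} a set of necessary conditions in orthogonality form.

\subsection{Power series expansion of the local truncation error}
As is customary, we view each product as a staircase path in $\C^k$. Its vertices are the \emph{clock vectors}
\begin{equation*}
  x_{\rho,0}=0,\qquad x_{\rho,j}=x_{\rho,j-1}+a_{\rho,j}\,e_{i_{\rho,j}},\qquad j=1,\dots,n_\rho .
\end{equation*}
The $i$th entry of $x_{\rho,j}$ records how far $X_i$ has been advanced. The exact solution advances all operators together, and so moves along the diagonal $\cD=\{t\one:t\in\C\}$.

\begin{lemma}\label{lem:lte}
Under Assumption~\ref{as}, every $\theta\in\R^k$ and every polynomial $\varphi$ on $\C^k$ of degree at most $p$ satisfy
\begin{equation}\label{eq:path}
  \sum_{\rho=1}^rw_\rho\sum_{j=1}^{n_\rho}\theta_{i_{\rho,j}}\big(\varphi(x_{\rho,j})-\varphi(x_{\rho,j-1})\big)
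  =\int_0^1\theta^T\nabla\varphi(t\one)\,dt .
\end{equation}
\end{lemma}

\begin{proof}
The matrix multiplying $\lambda_i$ in \eqref{eq:test} is idempotent. Hence
\begin{equation*}
  e^{ahX_i}\begin{bmatrix}y\\z\end{bmatrix}
  =\begin{bmatrix}y+\theta_i\,(e^{ah\lambda_i}z-z)\\ e^{ah\lambda_i}z\end{bmatrix}.
\end{equation*}
Start from $(y,z)=(0,1)$ and put $\varphi_h(x)=\exp(h\lambda^Tx)$. After $j$ factors of $\Phi_\rho$, the second component is $\varphi_h(x_{\rho,j})$. The first component of the output of $\Psi(h)$ is therefore the left side of \eqref{eq:path} with $\varphi=\varphi_h$. The first component of the exact solution is
\begin{equation*}
  h\,\lambda^T\theta\int_0^1e^{th\lambda^T\one}\,dt,
\end{equation*}
which is the right side with $\varphi=\varphi_h$. Matching the coefficients of $h^n$ for $n\le p$ proves \eqref{eq:path} for $\varphi(x)=(\lambda^Tx)^n$. As $\lambda$ ranges over $\R^k$, these powers span the homogeneous polynomials of degree $n$.
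\end{proof}

\subsection{Order conditions as orthogonality relations}
Only the stages at which the clocks disagree will matter.

\begin{definition}[Abscissae, residuals, and weights]\label{def:stage}
Let $\cS$ be the set of distinct clock vectors that do not lie on $\cD$, and let $N=\#\cS$. For $\ell=1,\dots,k-1$, define vectors $c,\gamma_\ell,b_\ell\in\C^N$, with entries indexed by $x=(x^{(1)},\dots,x^{(k)})\in\cS$, by
\begin{gather*}
  c(x)=x^{(k)},\qquad\gamma_\ell(x)=x^{(\ell)}-x^{(k)},\\
  b_\ell(x)=\sum_{(\rho,j)\,:\,x_{\rho,j}=x}w_\rho\big([i_{\rho,j}=\ell]-[i_{\rho,j+1}=\ell]\big).
\end{gather*}
Here $i_{\rho,n_\rho+1}=0$. For a multi-index $\alpha$, write $\gamma^\alpha=\gamma_1^{\alpha_1}\times\dots\times\gamma_{k-1}^{\alpha_{k-1}}$.
\end{definition}

Every product starts at $0\in\cD$, and a consistent one ends at $\one\in\cD$. Thus
\begin{equation}\label{eq:Ns}
  N\le s(\Psi).
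\end{equation}

\begin{theorem}[Orthogonality conditions]\label{thm:orth}
Under Assumption~\ref{as}, for $1\le\ell<k$, $a\ge0$, $|\alpha|\ge1$, and $a+|\alpha|\le p$,
\begin{equation}\label{eq:orth}
  b_\ell^T\big(c^a\times\gamma^\alpha\big)=
  \begin{cases}1/(a+1),&\alpha=e_\ell,\\0,&\text{otherwise.}\end{cases}
\end{equation}
\end{theorem}

\begin{proof}
In \eqref{eq:path}, choose $\theta=e_\ell$ and
\begin{equation*}
  \varphi(x)=\big(x^{(k)}\big)^a\prod_{i<k}\big(x^{(i)}-x^{(k)}\big)^{\alpha_i}.
\end{equation*}
This polynomial vanishes on $\cD$, and in particular at $x_{\rho,0}$. Summation by parts turns the inner sum of \eqref{eq:path} into
\begin{equation*}
  \sum_{j=1}^{n_\rho}\big([i_{\rho,j}=\ell]-[i_{\rho,j+1}=\ell]\big)\,\varphi(x_{\rho,j}).
\end{equation*}
The terms with $x_{\rho,j}\in\cD$ vanish. Collecting the others by their clock vector gives the left side of \eqref{eq:orth}. On the right side of \eqref{eq:path}, the derivative $\partial\varphi/\partial x^{(\ell)}$ at $t\one$ equals $t^a$ if $\alpha=e_\ell$, and equals zero otherwise.
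\end{proof}

So the weights are orthogonal to every product of two or more residuals, up to degree $p$. This is the counterpart for splitting methods of the relations in \cite{RSBS}.

\begin{example}
For the Strang splitting $e^{hX_1/2}e^{hX_2}e^{hX_1/2}$, the set $\cS$ consists of $(\frac12,0)$ and $(\frac12,1)$. Thus $c=(0,1)^T$, $\gamma_1=(\frac12,-\frac12)^T$, and $b_1=(1,-1)^T$. The conditions for $p=2$ hold:
\begin{equation*}
  b_1^T\gamma_1=1,\qquad b_1^T(c\times\gamma_1)=\tfrac12,\qquad b_1^T\gamma_1^2=0 .
\end{equation*}
Order three fails because $b_1^T\gamma_1^3=\frac14$.
\end{example}

\section{Stage count estimates}\label{sec:counts}
We apply Lemma~\ref{lem:growth} first to general splittings and then to two related families.

\subsection{Splitting methods}
The upper bound comes from extrapolation. Let
\begin{equation*}
  \chi(\delta)=e^{\delta X_k}\cdots e^{\delta X_1},\qquad\chi^*(\delta)=\chi(-\delta)^{-1}=e^{\delta X_1}\cdots e^{\delta X_k},
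\end{equation*}
and let $W_n(h)=\cdots\chi(h/n)\,\chi^*(h/n)\,\chi(h/n)$ be the alternating product with $n$ factors. The following result is classical \cite{Gragg,ChinGeiser}; Appendix~\ref{app:extrap} contains a proof.

\begin{lemma}\label{lem:extrap}
Let $\mathcal N$ be the set of positive integers among $p,p-2,p-4,\dots$ Then
\begin{equation}\label{eq:extrap}
  \Psi(h)=\sum_{n\in\mathcal N}w_nW_n(h),\qquad w_n=\prod_{n'\in\mathcal N\setminus\{n\}}\frac{n^2}{n^2-n'^2},
\end{equation}
has order $p$.
\end{lemma}

\begin{theorem}[Main result]\label{thm:main}
Let $k\ge2$ and $p\ge1$. Every formula \eqref{eq:method} that satisfies Assumption~\ref{as} obeys
\begin{equation}\label{eq:main}
  s(\Psi)\ \ge\ N\ \ge\ (k-1)\Big\lfloor\frac{(p+1)^2}{4}\Big\rfloor .
\end{equation}
Equality holds for the order $p$ formula \eqref{eq:extrap}, once adjacent exponentials of the same operator are merged.
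\end{theorem}

\begin{proof}
For $0\le j<p$, define
\begin{equation*}
  V_j=\spn\big\{c^{a}\times\gamma^\alpha\times b_\ell\ :\ a+|\alpha|\le j,\ 1\le\ell<k\big\}\subseteq\C^N,
\end{equation*}
where $a=0$ and $\alpha=0$ are allowed. Define $\Theta_j$ on $V_j$ by
\begin{equation*}
  \Theta_jv=\Big(v^T\big(c^a\times\gamma_i\big)\Big)_{0\le a<p-j,\ 1\le i<k}.
\end{equation*}
We verify the hypotheses of Lemma~\ref{lem:growth} with $q=p$, $d=1$, and $\kappa=0$.

\emph{An invertible residual.} No $x\in\cS$ lies on $\cD$, so each linear form $\mu\mapsto\sum_{i<k}\mu_i\gamma_i(x)$ on $\C^{k-1}$ is nonzero. Finitely many hyperplanes do not cover $\C^{k-1}$. We can therefore choose $\mu$ so that $\gamma_*=\sum_i\mu_i\gamma_i$ has no zero entry. Then $R=\diag(\gamma_*)$ is invertible, and $RV_{j-1}\subseteq V_j$.

\emph{Orthogonality.} Let $v=c^{a'}\times\gamma^\alpha\times b_\ell$ with $a'+|\alpha|\le j-1$. An entry of $\Theta_jRv$ is a linear combination of the numbers
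\begin{equation*}
  b_\ell^T\big(c^{a+a'}\times\gamma^{\alpha+e_i+e_{i'}}\big),\qquad a\le p-j-1 .
\end{equation*}
Each contains at least two residuals and has degree at most $(p-j-1)+(j-1)+2=p$. It vanishes by Theorem~\ref{thm:orth}. Hence $\Theta_jRV_{j-1}=\{0\}$.

\emph{Rank.} For $0\le a'\le j$ and $\ell<k$, the vector $c^{a'}\times b_\ell$ lies in $V_j$. Since $a+a'+1\le p$, Theorem~\ref{thm:orth} shows that the $(a,i)$ entry of its image under $\Theta_j$ is $[i=\ell]/(a+a'+1)$. These images form a block diagonal matrix with $k-1$ blocks of the type \eqref{eq:hilbert}, each of size $(p-j)\times(j+1)$. Hence
\begin{equation*}
  \rank\Theta_j\ge(k-1)\min(j+1,p-j).
\end{equation*}

Lemma~\ref{lem:growth} and \eqref{eq:tent} now give $N\ge(k-1)T(p)$. With \eqref{eq:Ns}, this proves \eqref{eq:main}.

Finally, $W_n$ is consistent and has $n(k-1)+1$ exponentials after merging. The formula \eqref{eq:extrap} thus has $(k-1)\sum_{n\in\mathcal N}n=(k-1)T(p)$ stages.
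\end{proof}

\begin{remark}
Since $N$ counts distinct clock vectors, the bound cannot be evaded by computing a common initial segment of several products only once.
\end{remark}

\begin{corollary}[Product formulas]\label{cor:single}
A single product of order $p$, with real or complex coefficients, contains at least $(k-1)T(p)+1$ exponentials.
\end{corollary}

\begin{proof}
A single product of order $p\ge1$ is consistent, so it has $s(\Psi)+1$ exponentials.
\end{proof}

For every $k$, Corollary~\ref{cor:single} is attained at $p=1,2,4$ by the Lie--Trotter formula, the Strang formula, and the triple jump \cite{Suzuki,Yoshida}.

\begin{corollary}[Composition methods]\label{cor:comp}
Consider linear combinations of compositions of a basic method, with arbitrary step fractions and weights.
\begin{enumerate}
\item[(a)] To reach order $p$ from every first order method and its adjoint, the least total number of basic steps is $T(p)$.
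\item[(b)] To reach order $2m$ from every symmetric second order method, the least total number of basic steps is $m(m+1)/2$.
\end{enumerate}
\end{corollary}

\begin{proof}
Take $k=2$. A step of $\chi$ or $\chi^*$ that starts on $\cD$ ends on $\cD$, and adds at most one point to $\cS$. A Strang step adds at most two. Theorem~\ref{thm:main} and $T(2m)=m(m+1)$ give the lower bounds. They are attained because the proof of Lemma~\ref{lem:extrap} applies to any basic method (see the end of Appendix~\ref{app:extrap}).
\end{proof}

In particular, the $\Oh(m^2\log m)$ Strang steps of the well-conditioned formulas in \cite{LKW} are within a logarithmic factor of the minimum over all formulas \eqref{eq:method}, whatever their conditioning.

\subsection{Residual operators}
For the next two families the residual is no longer a diagonal matrix. We treat them together.

An $s$-stage Runge--Kutta method is given by a matrix $A$, weights $b$, and abscissae $c=A\one$. For it, set $K=A$ and $\nu=1$.

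A \emph{drift--kick formula} for $y''=g(y)$, with $v=y'$, is a linear combination of compositions of the maps
\begin{equation*}
  (y,v)\mapsto(y+ahv,\ v)\quad\text{(drift)},\qquad(y,v)\mapsto(y,\ v+\beta hg(y))\quad\text{(kick)}.
\end{equation*}
It has order $p$ if the local errors in $y$ and $v$ are $\Oh(h^{p+1})$ for all smooth $g$ in all dimensions. Number its kicks $1,\dots,s$, one product after another and in order of application. Let $\beta_i$ be the coefficient of kick $i$. Let $c_i$ be the sum of the drift coefficients that precede it in its product, and let $b_i$ be $\beta_i$ times the weight of that product. Set $\nu=2$ and
\begin{equation*}
  K_{ij}=\begin{cases}(c_i-c_j)\beta_j,&j<i\text{ and both kicks belong to the same product},\\0,&\text{otherwise.}\end{cases}
\end{equation*}

In both cases let $C=\diag(c)$. A \emph{word} is a product $w=C^{a_0}KC^{a_1}\cdots KC^{a_n}$, and its degree is $|w|=a_0+\dots+a_n+\nu n$. Let $(\cI f)(t)=\int_0^tf$. We denote by $\widehat w$ the operator on polynomials obtained by replacing $C$ with multiplication by $t$ and $K$ with $\cI^\nu$, and we extend this notation linearly. The next lemma lists some of the usual order conditions; it is verified in Appendix~\ref{app:words}.

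\begin{lemma}\label{lem:words}
If the method has order $p$, then $b^Tw\one=\int_0^1(\widehat w1)(t)\,dt$ for every word with $|w|\le p-1$.
\end{lemma}

\begin{lemma}\label{lem:op}
Suppose the method has order $p$. Let $R$ be a linear combination of words of degree $d\ge1$ with $\widehat R=0$. Let $n\ge0$, and let $U\subseteq\C^s$ be a subspace that contains $K^n\one$ and is invariant under $K$ and $C$. If $\dim(U\cap\ker R)\le\kappa$, then
\begin{equation*}
  d\,s\ge T(p-\nu n-2\kappa).
\end{equation*}
\end{lemma}

\begin{proof}
Put $q=p-\nu n$. There is nothing to prove if $q\le0$. Otherwise, for $0\le j<q$, let
\begin{equation*}
  V_j=\spn\{wK^n\one:|w|\le j\}\subseteq U,\qquad\Theta_jv=\big(b^TC^av\big)_{0\le a<q-j}.
\end{equation*}
Clearly $RV_{j-d}\subseteq V_j$. If $|w|\le j-d$ and $a<q-j$, then $C^aRwK^n$ is a combination of words of degree at most $p-1$. Since $\widehat R=0$, Lemma~\ref{lem:words} gives $b^TC^aRwK^n\one=0$. Thus $\Theta_jRV_{j-d}=\{0\}$.

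For $a'\le j$ and $a<q-j$, the same lemma gives
\begin{equation*}
  b^TC^a\,C^{a'}K^n\one=\frac1{(\nu n)!\,(a+a'+\nu n+1)} .
\end{equation*}
By \eqref{eq:hilbert}, $\rank\Theta_j\ge\min(j+1,q-j)$. Lemma~\ref{lem:growth} and \eqref{eq:tent} complete the proof.
\end{proof}

\subsection{Diagonally implicit Runge--Kutta methods}

\begin{theorem}\label{thm:dirk}
Consider an $s$-stage Runge--Kutta method of order $p$ whose matrix $A$ is lower triangular with at most $\kappa$ zeros on its diagonal. Then
\begin{equation*}
  s\ge\tfrac12\,T(p-2\kappa).
\end{equation*}
Among DIRK methods with nonzero diagonal, the least number of stages for order $2m$ is exactly $m(m+1)/2$.
\end{theorem}

\begin{proof}
Take $R=CA-AC-A^2$, which has degree $d=2$. For every $j\ge0$,
\begin{equation*}
  \widehat R\,t^j=\Big(\frac1{j+1}-\frac1{j+2}-\frac1{(j+1)(j+2)}\Big)t^{j+2}=0 .
\end{equation*}
The matrix $R$ is lower triangular with diagonal entries $-a_{ii}^2$, so $\dim\ker R\le\kappa$. Lemma~\ref{lem:op} with $n=0$ and $U=\C^s$ gives the bound. For $\kappa=0$ and $p=2m$, it reads $s\ge m(m+1)/2$.

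Conversely, $n$ implicit midpoint steps of size $h/n$ form an $n$-stage DIRK method with diagonal entries $1/(2n)$. The midpoint rule is symmetric, so extrapolation over $n=1,\dots,m$ has order $2m$ \cite[Section~II.9]{HNW}. The result is a DIRK method with block diagonal $A$ and $m(m+1)/2$ stages.
\end{proof}

Note that $R\one=c^2-2Ac$ is twice the residual of the stage order two condition, called $\gamma_2$ in \cite{RSBS}. The case $\kappa=0$ covers all singly diagonally implicit methods, and $\kappa=1$ covers those with an explicit first stage. The extrapolated method serves only to show sharpness, and we claim nothing about its stability. Table~\ref{tab} lists the bounds for small $p$.

\begin{table}[ht]
\centering
\begin{tabular}{l|cccccccccc}
Order $p$&1&2&3&4&5&6&7&8&9&10\\\hline
Stages of \eqref{eq:method} for $k=2$ (exact minimum)&1&2&4&6&9&12&16&20&25&30\\
Exponentials in one product for $k=2$, at least&2&3&5&7&10&13&17&21&26&31\\\hline
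DIRK stages with nonzero diagonal, at least&1&1&2&3&5&6&8&10&13&15\\
DIRK stages required by $p\le s+1$&1&1&2&3&4&5&6&7&8&9
\end{tabular}
\caption{Bounds from Theorem~\ref{thm:main}, Corollary~\ref{cor:single}, and Theorem~\ref{thm:dirk}, together with the barrier of \cite{NW}. The third row is the exact minimum for even $p$.}
\label{tab}
\end{table}

\subsection{Drift--kick methods}
Splittings designed for $y''=g(y)$ satisfy fewer order conditions than general ones \cite{BCM}, so Theorem~\ref{thm:main} does not apply to them. They include the explicit symplectic Runge--Kutta--Nystr\"om methods without redundant stages \cite{OS}. Their cost is nevertheless quadratic.

\begin{theorem}\label{thm:rkn}
A drift--kick formula of order $p$ has $s\ge p^2/64$ kicks. If it consists of a single product, then $s\ge p(p-2)/16$. Order $2m$ is attainable with $m(m+1)/2$ kicks.
\end{theorem}

\begin{proof}
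Delete kicks with zero coefficient and merge consecutive kicks with equal abscissae, as long as this is possible. The method is unchanged and $s$ does not increase. We may thus assume that $\beta_i\ne0$ for all $i$, and that $c_i\ne c_{i-1}$ within each product.

Take $R=C^2K-2CKC+KC^2-6K^2$, which has degree $d=4$. Since $(\cI^2f)(t)=\int_0^t(t-u)f(u)\,du$,
\begin{equation*}
  (\widehat Rf)(t)=\int_0^t(t-u)^3f(u)\,du-6\,(\cI^4f)(t)=0 .
\end{equation*}
The matrices $K$ and $R$ are block diagonal, with one strictly lower triangular block for each product that contains a kick. Within a block, the first subdiagonal of $K^2$ vanishes, and so
\begin{equation*}
  R_{i,i-1}=(c_i-c_{i-1})^3\beta_{i-1}\ne0 .
\end{equation*}
Each block of $R$ therefore has a kernel of dimension one.

For a single product, Lemma~\ref{lem:op} with $n=0$, $U=\C^s$, and $\kappa=1$ gives $4s\ge T(p-2)\ge p(p-2)/4$.

In general, let $n=\lfloor\sqrt s\rfloor$, and let $U$ consist of the vectors supported on the blocks of size greater than $n$. This space is invariant under $K$ and $C$. It contains $K^n\one$, because $K^n$ vanishes on the other blocks. The number $\kappa$ of blocks of size greater than $n$ is at most $s/(n+1)\le\sqrt s$, and $\dim(U\cap\ker R)=\kappa$. Lemma~\ref{lem:op} and the inequality $T(q)\ge(q_+)^2/4$ yield
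\begin{equation*}
  4s\ge T(p-2n-2\kappa)\ge\tfrac14\big((p-4\sqrt s)_+\big)^2 .
\end{equation*}
Hence $p\le8\sqrt s$.

For the last claim, use the symmetric drift--kick--drift Verlet step, which has one kick, in Corollary~\ref{cor:comp}(b).
\end{proof}

\section{Conclusions}\label{sec:concl}
Among all linear combinations of products of exponentials, harmonic extrapolation has the fewest stages, for every order and every number of operators. Negative or complex coefficients, unequal substeps, and other orderings of the operators cannot improve on it. Extrapolation is likewise optimal among DIRK methods of even order with nonzero diagonal. Both facts follow from an orthogonality form of the order conditions, similar to that used in \cite{RSBS}. Each order forces a rank that is linear in $p$, and an invertible residual makes these ranks add.

Three questions are not settled here. For a single product, Corollary~\ref{cor:single} is a lower bound only, and we do not determine the minimum when $p\ge5$. For DIRK methods of odd order $2m-1$ with nonzero diagonal, the minimum is only located between $\lceil m^2/2\rceil$ and $m(m+1)/2$. For drift--kick formulas, the growth rate is determined but the leading constant is not.

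\appendix

\section{Proof of Lemma~\ref{lem:extrap}}\label{app:extrap}
Fix the matrices $X_i$, and put $S(\delta)=\chi^*(\delta)\chi(\delta)=I+2\delta H+\Oh(\delta^2)$. Then $S(-\delta)=S(\delta)^{-1}$. For small $\delta$ we can therefore write $S(\delta)=e^{2\delta G(\delta)}$, where $G$ is analytic and even, and $G(0)=H$.

The function $Q(\delta)=\chi(\delta)e^{-\delta G(\delta)}$ satisfies $Q(0)=I$. It is also even, because
\begin{equation*}
  Q(-\delta)=\chi^*(\delta)^{-1}e^{\delta G(\delta)}=\chi(\delta)S(\delta)^{-1}e^{\delta G(\delta)}=Q(\delta).
\end{equation*}
With $\delta=h/n$, we have $W_n=S(\delta)^{n/2}$ for even $n$ and $W_n=\chi(\delta)S(\delta)^{(n-1)/2}$ for odd $n$. All $n\in\mathcal N$ have the parity of $p$, so $W_n(h)=F(h/n,h)$ with
\begin{equation*}
  F(\delta,h)=\begin{cases}e^{hG(\delta)},&p\text{ even},\\Q(\delta)\,e^{hG(\delta)},&p\text{ odd}.\end{cases}
\end{equation*}
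In both cases $F$ is analytic near the origin and even in $\delta$, and $F(0,h)=e^{hH}$. Let $m=\#\mathcal N=\lceil p/2\rceil$ and expand
\begin{equation*}
  F(\delta,h)=e^{hH}+\sum_{a=1}^{m-1}\delta^{2a}F_a(h)+\delta^{2m}E(\delta,h),
\end{equation*}
with $E$ analytic.

The $w_n$ are the Lagrange weights for evaluation at zero from the nodes $n^{-2}$. Hence $\sum_nw_n=1$ and $\sum_nw_nn^{-2a}=0$ for $1\le a<m$. It follows that
\begin{equation*}
  \Psi(h)-e^{hH}=h^{2m}\sum_{n\in\mathcal N}w_nn^{-2m}E(h/n,h).
\end{equation*}
If $p=2m-1$, this is $\Oh(h^{p+1})$. If $p=2m$, then $F(\delta,0)=I$, so $E(\delta,0)=0$ and the error is $\Oh(h^{2m+1})$. This proves the lemma.

The argument used only that $\chi(\delta)=I+\delta H+\Oh(\delta^2)$ and $\chi^*(\delta)=\chi(-\delta)^{-1}$. For even $p$, it used only that $S$ is a symmetric, consistent step of size $2\delta$. It is equally valid for formal power series. It therefore applies to any smooth basic method for a nonlinear problem, once maps are replaced by their pull-back operators \cite[Section~III.5]{HLW}. This reverses the order of the factors, which has no effect on the computation.

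\section{Proof of Lemma~\ref{lem:words}}\label{app:words}
Let $w=C^{a_0}KC^{a_1}\cdots KC^{a_n}$, and consider the polynomial system
\begin{equation*}
  y_n^{(\nu)}=\tau^{a_n},\qquad y_j^{(\nu)}=\tau^{a_j}y_{j+1}\quad(0\le j<n),
\end{equation*}
with zero initial data for all $y_j$. Make it autonomous by adjoining $\tau'=1$ if $\nu=1$, or $\tau''=0$ with $\tau'(0)=1$ if $\nu=2$. In both cases take $\tau(0)=0$. Then $\tau(t)=t$, and the exact solution satisfies
\begin{equation*}
  y_0^{(\nu-1)}(h)=h^{|w|+1}\int_0^1(\widehat w1)(t)\,dt .
\end{equation*}

In the numerical method, the vector of stage values of $\tau$ is $hc$. The vector of stage values of $y_j$ is $h^\nu K$ times the vector of its right-hand sides. For a Runge--Kutta method, this is the stage equation. For a drift--kick formula, it holds because kick $i'$ changes the velocity by $\beta_{i'}h$ times the force, and the drifts up to a later kick $i$ of the same product last for the time $(c_i-c_{i'})h$.

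The computed value of $y_0^{(\nu-1)}(h)$ is $hb^T$ times the vector of right-hand sides for $y_0$. Substituting from $j=n$ down to $j=0$ shows that it equals $h^{|w|+1}b^Tw\one$. If $|w|+1\le p$, then order $p$ forces the two coefficients of $h^{|w|+1}$ to agree.

\end{document}
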